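# Asymptotic freedom and the critical limit of the fractional $\Phi^3_d$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a non-Gaussian local solution of the fractional $\Phi^3_d$ equation, driven by space-time white noise, at the critical exponent $\rho=d/3$. For $d$ not divisible by $6$, the result covers scalar fields in sufficiently high dimension and large matrix-valued fields in any dimension. The solution is the limit in law of renormalised equations as the cut-off $\varepsilon$ and $\rho-d/3$ tend to zero along an arbitrary path. At criticality the coupling constant is of order $|\log\varepsilon|^{-1/2}$, and in the scalar case time is accelerated by a factor of order $|\log\varepsilon|^{1/8}$. The limit is independent of the driving noise. The proof combines a renormalisation group transport map with a homogenisation argument for Dirichlet forms.

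## 1 Introduction

Regularity structures [Hai14, BHZ19, CH16, BCCH21] and renormalisation group methods [Kup16, Duc21] give a local solution theory for a very large class of singular stochastic PDEs. Both rely on subcriticality. One of the simplest families that crosses this threshold is

$$\partial_tu+(-\Delta)^{\rho/2}u=u^2+\xi\qquad\text{on }\mathbb T^d,\tag{1.1}$$

which is subcritical exactly when $\rho>\rho_c=d/3$ [BK17]. Berglund and Bruned [BB19] estimated its counterterms as $\rho\searrow\rho_c$. They asked whether the dynamics itself has a limit when $\rho-\rho_c$ and the regularisation scale $\varepsilon$ vanish together, and pointed out that the number of divergent trees is unbounded in this regime.

Most results on critical equations concern Gaussian limits. Examples are the weakly coupled four-dimensional Anderson model [GR26, DS26] and two-dimensional driven diffusive systems [CKM26]. Non-Gaussian limits are known for linear equations with multiplicative noise, notably the stochastic heat flow [CSZ23], and for its logarithm [BCC+26].

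The closest result to ours is due to Ferdinand [Fer26], who constructs strong local solutions of the focusing $\Phi^4_4$ equation with many components. There the number of components supplies a small parameter, and the noise needs no renormalisation. Ferdinand conjectures that critical equations whose noise must be renormalised to zero can only be solved in law [Fer26, Conj. 1.7].

The first goal of this work is to answer the question of [BB19], for scalar fields in high dimension and for matrix-valued fields in a range that includes $1\le d\le5$. The limit exists, does not depend on the path, and is not Gaussian. That cubic theories are asymptotically free in perturbation theory is classical [MW74]; see [GHKKS24] for long-range versions. The difficulty is that a large fluctuation at any small scale could cause blow-up. We exclude this by an estimate whose constant improves exponentially with the dimension.

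The second goal is to treat an infinite renormalisation of the noise, which cannot be avoided for (1.1) in our regime. We compute its exponent and show that the limit is independent of $\xi$, as Ferdinand's conjecture suggests. To our knowledge, this is the first non-Gaussian limit for a scalar critical equation that is not obtained from a linear one. It also appears to be the first for any such equation with an infinite renormalisation of the noise.

We use several ideas from earlier work. Expanding the effective potential around an exact classical solution follows Balaban [Bal87]. Transport maps generated by the heat flow and by Polchinski's flow come from [KM12, She22], see also [BBD24]. Building correctors scale by scale, and comparing a variational problem with its dual, come from homogenisation [AKM19, CMOW22, ABK26].

The article is organised as follows. Section 2 states the results and Section 3 introduces the norms. Section 4 studies the classical flow, and Section 5 constructs the counterterms. Section 6 represents the field as a function of a Gaussian field. Section 7 computes the renormalisation of time, and Section 8 completes the proofs.

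## 2 Model and results

Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ and $L=1+(-\Delta)^{\rho/2}$, and write $L_c$ for $L$ at $\rho=\rho_c$. Fix, independently of $d$, a non-negative $\chi\in C_c^\infty((\frac12,1))$ with $\int\chi(y)^2\,dy/y=1$. Set
$$\kappa(x)=\int_x^\infty\chi(y)^2\frac{dy}y,\qquad \kappa_\varepsilon=\kappa(\varepsilon^{\rho_c}L_c).$$
The renormalised equation is

$$g_\varepsilon^{1/4}\partial_tu+Lu=g_\varepsilon\kappa_\varepsilon(\kappa_\varepsilon u)^2+C_0+C_1(\nabla)\kappa_\varepsilon^2u+\sqrt2\,g_\varepsilon^{1/8}\xi.\tag{2.1}$$

Here $g_\varepsilon>0$, the constant $C_0$, and the even polynomial $C_1$ of degree less than $\rho_c$ all depend on $(\varepsilon,\rho)$. Only finitely many Fourier modes interact, so (2.1) has unique local solutions. Finally, let
$$\omega_d=\frac{|\mathbb S^{d-1}|}{(2\pi)^d},\qquad \mathcal I(\varepsilon,\rho)=\omega_d\frac{1-\varepsilon^{3(\rho-\rho_c)}}{3(\rho-\rho_c)},\qquad \mathcal I(\varepsilon,\rho_c)=\omega_d\log(\varepsilon^{-1}).$$

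**Theorem 2.1 (Main result).** *There is $d_0$ such that the following holds for every $d\ge d_0$ not divisible by $6$ and every sufficiently small $g>0$. For all small $\varepsilon>0$ and $\rho-\rho_c\ge0$, there exist $g_\varepsilon,C_0,C_1$, a stationary adapted process $u_\varepsilon$ and a stopping time $\tau_\varepsilon$ with the properties below, where $c>0$ depends only on $d$.*

1. *The process $u_\varepsilon$ solves (2.1) on $[0,\tau_\varepsilon]$, and*
$$\mathbb P(\tau_\varepsilon=0)\le e^{-c/g^2},\qquad\mathbb P(0<\tau_\varepsilon\le t)\le te^{-c/g^2}.$$
2. *As $(\varepsilon,\rho)\to(0,\rho_c)$, one has $8g_\varepsilon^2\,\mathcal I(\varepsilon,\rho)\to1$.*
3. *In the same limit, $(u_\varepsilon,\xi)$ converges in law to a pair $(u,\xi)$ in which $u$ is independent of $\xi$. The first component converges in $C(\mathbb R_+,H^{-a}(\mathbb T^d))$ for some $a$.*
4. *The process $u$ is centred, stationary and reversible. Functions of $u(0)$ and of $u(t)$ have correlation at most $e^{-ct}$.*
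5. *There is $c_*(d)>0$ such that, for each $t$,*
$$\lim_{r\to0}\ r^d\sqrt{\log(r^{-1})}\int_{\mathbb T^d}\big(\kappa_ru(t)\big)^3dx=c_*\qquad\text{in }L^1(\mathbb P).$$

The parameter $g$ is the renormalised coupling at a fixed scale. The path $\rho=\rho_c$ is allowed, and no subsequence is extracted.

Property 5 shows that the law of $u(t)$ is singular with respect to every centred Gaussian measure. Since it gives convergence in probability, it survives conditioning on any event of positive probability. It is therefore not caused by the way $u_\varepsilon$ is continued after $\tau_\varepsilon$.

**Theorem 2.2 (Matrix-valued fields).** *Let $u$ take values in the traceless Hermitian $\mathsf n\times\mathsf n$ matrices, and interpret $u^2$ as the traceless part of the square. There is an absolute constant $\mathsf n_0$ such that Theorem 2.1 holds for all $\mathsf n\ge\mathsf n_0$ and all $d\ge1$ not divisible by $6$, with the following changes. Put $t_2=(\mathsf n^2-4)/2\mathsf n$ and $t_3=(\mathsf n^2-12)/4\mathsf n$. The exponents $\frac14$ and $\frac18$ in (2.1) are multiplied by $t_2/t_3$, and $\mathcal I$ is multiplied by $t_3$. One takes the trace in Property 5, and constants may depend on $\mathsf n$.*

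For $d\le5$ the polynomial $C_1$ is a constant, so the counterterms have the form considered in [BB19]. We close this section with the limitations of these results.

- We regularise the nonlinearity rather than the noise, in order to preserve reversibility. The initial law is a metastable equilibrium constructed in the proof. We do not treat general initial data.
- We do not compute $d_0$, and we prove nothing for scalar fields with $d\le5$. The instanton heuristic in [Fer26, Rem. 1.4], attributed there to Peev, suggests that some restriction is necessary. Applied to (1.1), it predicts a positive lifetime when $2\Gamma(2d/3)^3>d\,\Gamma(d)\Gamma(d/3)^3$, which first holds at $d=9$.
- If $6$ divides $d$, then $L_c$ is local and a renormalisation of the field is also expected. We do not treat this case.

## 3 Scales and functionals

The letter $A$ denotes absolute constants, which in particular do not depend on $d$. Constants $C,c$ may depend on $d$, and $C_T$ may also depend on a step length $T\ge10$. None depends on $\varepsilon,\rho,g$ or the scale. We choose $d$, then $T$, then $g$, and we take $\rho-\rho_c$ small depending on $d$.

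We regard periodic fields as functions on $\mathbb R^d$. The symbol of $L$ is extended as $1+\vartheta(p)|p|^\rho$, where $0\le\vartheta\le1$ is smooth and radial, vanishes near $0$, and equals $1$ for $|p|\ge1$. For $s\ge0$ set
$$\Lambda_s=e^{s/\rho_c},\quad\lambda_s=\Lambda_s^\rho,\quad K_s=\kappa(e^{-s}L_c),\quad\chi_s=\chi(e^{-s}L_c),$$
and let $\delta=3(\rho/\rho_c-1)$ and $N=\rho_c\log(\varepsilon^{-1})$. Then
$$\partial_sK_s=\chi_s^2,\quad K_0=0,\quad K_N=\kappa_\varepsilon,\quad\Lambda_s^d=e^{3s},\quad\Lambda_s^d\lambda_s^{-3}=e^{-\delta s}.$$
For $s\ge1$ we have $K_s1=1$ and $\chi_s1=0$. For a multiplier $\mathsf m$ we write $\operatorname{tr}\mathsf m=(2\pi)^{-d}\sum_{p\in\mathbb Z^d}\mathsf m(p)$.

The *band* $s$ is the set of frequencies where $L_c\le e^s$. On it, $K_{s+1}=1$. In *units of scale $s$*, lengths are measured in $\Lambda_s^{-1}$ and fields in $\lambda_s$. In these units $K_s$, $\chi_s$ and $\lambda_s^j\chi_sL^{-j}$ have uniformly Schwartz kernels. The kernel of $\lambda_s^{-1}K_sL$ is bounded by $C(1+|x|)^{-d-\rho}$, by a dyadic decomposition near $p=0$.

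**Definition 3.1.** A *functional* is a smooth map $F:C_b(\mathbb R^d)\to C_b(\mathbb R^d)$, commuting with translations and with $x\mapsto-x$, for which there are finite measures $\nu_j$ such that, for all $v$,
$$|D^jF(v)[h_1,\dots,h_j](0)|\le\int\prod_i|h_i(y_i)|\,\nu_j(dy).\tag{3.1}$$
Here $\nu_0$ is a number. We set
$$\|F\|_{s,k,\ell}=\inf\sum_{j=0}^k\lambda_s^j\int\big(1+\Lambda_s\max_i|y_i|\big)^\ell\,\nu_j(dy),$$
and omit $k,\ell$ when they are fixed. For an operator-valued functional $a(v)h$, we treat $h$ as one more argument, with no factor $\lambda_s$. A functional has band $s$ if its input and output involve only that band.

By (3.1), the derivatives are given by measures dominated by $\nu_j$. The norms increase with $s$. They are stable under products, compositions, transposition and flows of differential equations, by the chain rule, convolution of the $\nu_j$ and Gronwall's lemma. We also use them with $v$ restricted to a ball. For stationary random maps, we define the $L^p$-norm by taking the $L^p(\mathbb P)$ norm on the left of (3.1).

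**Lemma 3.2.** *Let $\mathcal SF=\mathbb E[\mathsf A\,F(Y)\,\mathsf B]$ and $\mathcal S^0F=\mathsf A^0F(Y^0)\mathsf B^0$. Assume that $\mathsf A^0,\mathsf B^0,DY^0$ are deterministic, with norms at most $C$ at scale $s$. Assume that $\mathsf A-\mathsf A^0$, $\mathsf B-\mathsf B^0$ and $(Y-Y^0)/\lambda_s$ have $L^{k+3}$-norms at most $\eta\le1$. Then, for $s'\ge s$,*
$$\|\mathcal SF-\mathcal S^0F\|_{s,k-1}\le C\eta\|F\|_{s',k},$$
$$\|\mathcal SF\|_{s,k}\le\|\mathcal S^0F\|_{s,k}+C\big(\eta+(\lambda_s/\lambda_{s'})^k\big)\|F\|_{s',k}.$$

*Proof.* Expand by the chain rule and replace the factors one at a time, using Hölder's inequality. For $j<k$, the difference $D^jF(Y)-D^jF(Y^0)$ is controlled by $\nu_{j+1}$. The only remaining term is $\mathsf A\,D^kF(Y)[DY,\dots,DY]\,\mathsf B$. It and its counterpart in $\mathcal S^0$ are bounded directly by $C(\lambda_s/\lambda_{s'})^k\|F\|_{s',k}$. ∎

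The hypothesis holds with $\eta=O(\sqrt\hbar)$ in the following situation. One starts from functionals with $k+1$ controlled derivatives, adds to their argument a Gaussian field of pointwise size $\sqrt\hbar\,\lambda_s$, and makes further changes of relative norm $O(\hbar)$.

## 4 The classical flow

### 4.1 A dimension-free estimate

Babenko's sharp Hausdorff–Young inequality [Bab61, Bec75] states that $\|v\|_4^4\le(16/27)^{d/2}\|\hat v\|_{4/3}^4$, where the Fourier transform has kernel $e^{-2\pi ix\cdot y}$. By Hölder's inequality, a function whose frequencies lie in $\{|p|\le1\}$ therefore satisfies
$$\|v\|_4\le S\|v\|_2,\qquad S^4=\Big(\frac{16}{27}\Big)^{d/2}\frac{\omega_d}d.\tag{4.1}$$
The factor $(16/27)^{d/2}$ is our small parameter. To localise (4.1), let $w_R(y)=(1+|y|/R)^{-d-1}$ and
$$[v]_{p,s}=\lambda_s^{-1}\sup_x\Big(\int w_R(y)\,|v(x+y/\Lambda_s)|^p\,dy\Big)^{1/p}.$$
Directly from the definition,
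$$[vv']_{2,s}\le\lambda_s[v]_{4,s}[v']_{4,s},\qquad[v]_{4,s}\le e^{-(s-t)/4}[v]_{4,t}\quad(t\le s).\tag{4.2}$$
Since $(d+1)/\rho_c\le6$, changing $s$ by at most $2$ changes these norms by at most a factor $A$.

**Lemma 4.1.** *Consider multipliers $\mathsf m$ of band $s+1$ with $|\mathsf m|\le A$, whose kernels are bounded by $C(1+|x|)^{-d-1/4}$ in units of scale $s$. There is $R_0$ such that, for all $R\ge R_0$,*
$$[\mathsf mv]_{2,s}\le A[v]_{2,s},\qquad[\mathsf mv]_{4,s}\le AS[v]_{2,s}.$$

*Proof.* Work in units of scale $s$. Partition $\mathbb R^d$ into cubes $Q$ of side $l$, with a uniformly random shift. The average of $\sum_Q1_Q\mathsf m1_Q$ is the convolution whose kernel is that of $\mathsf m$ multiplied by $\prod_i(1-|x_i|/l)_+$. The difference of the two kernels tends to zero as $l\to\infty$, in the norm that sums suprema over unit cells. Its contribution is therefore negligible for $l$ large.

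Now take $R$ so large that $w_R$ varies by at most a factor $2$ on each cube. By (4.1),
$$\int w_R\Big|\sum_Q1_Q\mathsf m1_Qv\Big|^4\le(AS)^4\sum_Q\max_Qw_R\,\|v\|_{L^2(Q)}^4\le4(AS)^4[v]_{2,s}^4.$$
The first bound follows in the same way from Plancherel's theorem. ∎

Let
$$\mathsf C_s=(K_N^2-K_s^2)L^{-1}=\int_s^N2K_t\chi_t^2L^{-1}\,dt.$$
Applying the lemma to the integrand at scale $t$, with radius $R\Lambda_t/\Lambda_s$, gives a factor $AS\lambda_s^{-1}e^{-(t-s)/4}$. Hence
$$[\mathsf C_sf]_{4,s}\le AS\lambda_s^{-1}[f]_{2,s}.$$

Put $r=a_0/S$, where $a_0$ is a small absolute constant. If $[\phi]_{4,s}\le3r$, the equation
$$U=\phi+\mathsf C_sU^2\tag{4.3}$$
is a contraction on the ball of radius $6r$. Its solution $U_s(\phi)$ satisfies $[U]_{4,s}\le2[\phi]_{4,s}$.

### 4.2 Effective potential and vector fields

From now on, $[\cdot]$ refers to the radius $R_0$. Fix a smooth $\theta:\mathbb R_+\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. In units of scale $s$, define
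$$\pi_s\phi(x)=\phi(x)\,\theta\Big(r^{-4}\int\theta(|y|/R_1)\,\phi(x+y)^4\,dy\Big).$$
The integral of $(\pi_s\phi)^4$ over any set of diameter $R_1$ is at most $2r^4$. Taking $R_1\gg R_0$, we get $[\pi_s\phi]_{4,s}\le2r$ for every $\phi$.

Let $[\cdot]'$ refer to a radius $R_2\gg R_1$. Then $[\phi]'_{4,s}\le r/2$ implies $\pi_s\phi=\phi$.

With $U=U_s(\pi_s\phi)$, set
$$V_s(\phi)=\int_{\mathbb T^d}\Big(\tfrac16U^3-\tfrac12U^2\pi_s\phi\Big),\qquad H_s(v)=\tfrac12\langle v,Lv\rangle+V_s(K_sv).$$
Write $f_s=U_s(\pi_sK_sv)^2$, and define
$$b_s(v)=\chi_s^2L^{-1}f_s,$$
$$\Omega_s(v)h=\tfrac12\chi_sL^{-2}\big(\pi_s\chi_sv\cdot K_sh\big)-\tfrac12K_s\big(\pi_s\chi_sv\cdot\chi_sL^{-2}h\big),$$
$$b_s^\sharp(v)=b_s(v)+\Omega_s(v)(Lv-K_sf_s).$$
In the last formula, $\pi_s$ is also applied to the two fields $\lambda_s^{-1}K_sLv$ and $\lambda_s\chi_sL^{-1}v$ that arise from $Lv$.

The operator $\Omega_s$ is antisymmetric, so it does not affect the potential. Its role is to turn the transport map into an approximate corrector in Section 7.

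Let $\mathcal N_s(v)$ be the maximum of $[\mathsf mv]_{4,s}$ over
$$\mathsf m\in\{K_s,\ \chi_s,\ \lambda_s^{-1}K_sL,\ \lambda_s\chi_sL^{-1}\},$$
and define $\mathcal N_s'$ likewise. We call $v$ *small at scale $s$* if $\mathcal N'_s(v)<r/2$. In that case every $\pi_s$ acts as the identity. Lemma 4.1 gives
$$[b_s]_{2,s}+[b_s^\sharp]_{2,s}\le A\min(\mathcal N_s,r)^2\quad\text{for all }v,\qquad[b_s^\sharp]'_{2,s}\le Ar^2\quad\text{for small }v.\tag{4.4}$$

Where $\pi_s$ is inactive, $V_s$ is the value of $\frac12\langle f,\mathsf C_sf\rangle-\frac13\int(\phi+\mathsf C_sf)^3$ at its critical point $f=U^2$. Hence $\nabla V_s=-f$ and $\partial_sV_s=\langle f,K_s\chi_s^2L^{-1}f\rangle$. For small periodic $v$, this yields
$$\nabla H_s=Lv-K_sf_s,\qquad\partial_sH_s+\langle b_s,\nabla H_s\rangle=0.\tag{4.5}$$
At $s=N$ we have $V_N(\phi)=-\frac13\int(\pi_N\phi)^3$.

**Lemma 4.2 (Locality).** *For all $k$ and $\ell$, the maps $b_s$, $\nabla(V_s\circ K_s)$ and $\nabla\operatorname{div}b_s$ on periodic fields are restrictions of functionals of band $s$. Their norms at scale $s$ are at most $C\lambda_s$, $C\lambda_s^2$ and $C\Lambda_s^d/\lambda_s$, respectively. Moreover, $\|b_s^\sharp\|_{s,k,1/4}\le C\lambda_s$. For bounded $s$, all these functionals converge in norm on bounded sets as $(N,\rho)\to(\infty,\rho_c)$.*

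*Proof.* Use units of scale $s$. The derivatives of $U_s$ are built from products, $\mathsf C_s$, and the Neumann series for $(1-2\mathsf C_sU)^{-1}$.

Let $\psi(x)=(1+\epsilon|x-y|)^l$. Conjugation by $\psi$ changes a convolution kernel by a relative amount at most $(1+\epsilon|x-x'|)^l-1$. Thus $\psi\mathsf C_s\psi^{-1}-\mathsf C_s$ has norm at most $C_l\epsilon$ from $[\cdot]_2$ to $[\cdot]_4$. For $\epsilon$ small, the Neumann series also converges with the weight $\psi$. Consequently, if one argument of a derivative of $U_s$ is supported in the unit cell at $y$, its $L^4$ norm on the cell at $0$ decays faster than any power of $|y|$.

The map $\pi_s$ has finite range. Its derivatives are uniformly bounded from $L^\infty$ to $[\cdot]_4$, because they vanish wherever the local $L^4$ norm is large. Every input and output of $b_s$ is convolved with a Schwartz kernel, so the bounds on cells give (3.1) with rapidly decaying $\nu_j$. For $b_s^\sharp$, one input kernel has only the decay $|x|^{-d-\rho}$, which suffices because $\rho>\frac14$.

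Both $V_s\circ K_s$ and $\operatorname{div}b_s$ are integrals over $\mathbb T^d$ of a functional $\mathsf v$. For the first, apply $K_{s+1}$ to its density. For the second, take $\mathsf v(x)=Db_s[K_{s+1}\delta_x^{\rm per}](x)$. In both cases the gradient is $D\mathsf v^\top1$.

Convergence follows from that of $\mathsf C_s$ in the weighted operator norms above. ∎

The next lemma says that a bounded field does not cascade to small scales.

**Lemma 4.3.** *Let $v_s$, $s\ge s_0$, follow the flow of $b_s$ or of $b_s^\sharp$. As a functional of $v_{s_0}$ on a ball $\|v_{s_0}\|_\infty\le B'\lambda_{s_0}$, it satisfies*
$$\|\dot v_s\|_{s_0}\le C\lambda_{s_0}\mu_s,\qquad\mu_s=\lambda_{s_0}/\lambda_s.$$
*The derivative of the vector field along the flow has norm at most $C\mu_s$. The Jacobian of the flow and its inverse have norms at most $C$. Here $C$ depends on $B'$, but not on $s$.*

*Proof.* By Lemma 4.1, (4.2) and (4.4),
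$$\mathcal N_s(v_s)\le Ce^{-(s-s_0)}+Aa_0\int_{s_0}^se^{-(s-t)/4}\mathcal N_t(v_t)\,dt.$$
For $a_0$ small, this gives $\mathcal N_s\le Ce^{-(s-s_0)/8}$. By (4.4) and Bernstein's inequality, $\|v_s\|_\infty/\lambda_s\le Ce^{-(s-s_0)/4}$.

Both vector fields vanish to second order at $0$, so $\|\dot v_s\|_\infty\le C\|v_s\|_\infty^2/\lambda_s$. Gronwall's lemma now gives $\|v_s\|_\infty\le C\lambda_{s_0}$. On that ball, Taylor's formula and Lemma 4.2 bound the norm at scale $s_0$ of either vector field by $C\lambda_{s_0}\mu_s$. Since $\mu_s$ is integrable, the variational equations give the remaining bounds. ∎

## 5 Renormalised potential

Let $\bar n=\lfloor N/T\rfloor$, $s_n=nT$ for $n<\bar n$, and $s_{\bar n}=N$. At level $n$, the Hamiltonian has the form
$$\mathcal H_n(u)=g_n^{-2}H_{s_n}(g_nu)+R_n(g_nu),\qquad\nabla R_n=\Lambda_{s_n}^d\lambda_{s_n}^{-1}F_n.$$
Here $F_n$ is a functional of band $s_n+2$ that is a gradient on periodic fields. We write
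$$x_n=g_n^{-2},\qquad\hbar_n=g_n^2e^{-\delta s_n}.$$
Hamiltonians and determinants are restricted to the finitely many modes in the band $N+10$. All operations on potentials are carried out on their gradients, as functionals on $\mathbb R^d$. In this section $k=10$, and $\ell$ is the smallest even integer larger than $\rho_c$.

We need the pointwise cut-off $\theta_s(v)=v\,\theta(v^2/B^2\lambda_s^2)$, and we write $\bar v=\theta_s(K_{s+2}v)$. The constant $B=B(d)$ is fixed in Lemma 6.1.

Let $p(F)$ consist of $F(0)$ and the moments of even order less than $\rho_c$ of the kernel of $DF(0)$, in units of scale $s$. Let $q(F)=\frac12D^2F(0)[1,1]$. Odd moments vanish by symmetry, and $\rho_c$ is not an even integer. Therefore $p(F)=0$ implies that all moments of order less than $\ell$ vanish.

Normalised gradients of the potentials
$$\int\big(c_0K_s\bar v+K_s\bar v\,P(\nabla)K_s\bar v\big),\qquad P\text{ even},\quad\deg P<\rho_c,\tag{5.1}$$
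provide a bounded right inverse $\iota$ of $p$, with $q\circ\iota=0$. We decompose $F_n=\iota p_n+F_n^\circ$, where $p_n=p(F_n)$, and we maintain $q(F_n)=0$.

### 5.1 One step

The passage from level $n$ to level $n-1$ has three stages. We use the variable $v=g_nu$.

**(i) Classical transport.** Let $\Phi_s$ be the flow of $b$ from $s$ to $s_n$, and let $\tilde R_s=R_n\circ\Phi_s-\log\det D\Phi_s$. By (4.5), the function $\mathcal H=g_n^{-2}H_s+\tilde R_s$ satisfies Liouville's equation
$$\partial_s\mathcal H+\langle b_s,\nabla\mathcal H\rangle=\operatorname{div}b_s\tag{5.2}$$
at small fields.

**(ii) Gaussian integration.** Let $\Pi=K_{s_{n-1}+1}$, or $\Pi=0$ if $n=1$. For $t\in[0,1]$ set $\Pi_t=1-t(1-\Pi)$. Let $Z_t$ be the periodic Gaussian martingale with covariance $\Gamma_t=g_n^2(1-\Pi_t^2)L^{-1}$, and define
$$W_t(\phi)=-\log\mathbb E\,e^{-\tilde R_{s_{n-1}}(\phi+Z_t)}.$$
Only $K_{s_n+3}Z_t$ matters here, and its pointwise size is $O(\sqrt{\hbar_n}\lambda_{s_n})$. We have
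$$\partial_tW=\tfrac12\operatorname{Tr}(\dot\Gamma D^2W)-\tfrac12\langle\nabla W,\dot\Gamma\nabla W\rangle.$$
It follows that $g_n^{-2}H_{s_{n-1}}(v)+W_t(\Pi_tv)$ satisfies Liouville's equation in $t$ with the vector field
$$c_t(v)=g_n^2(1-\Pi)L^{-1}\nabla W_t(\Pi_tv).$$

By Itô's formula, $G_t=\nabla W_t$ is the unique bounded Lipschitz solution of
$$G_t(\phi)=\mathbb E\,G_0(\phi_0),\qquad\phi_{t'}=\phi+Z_t-Z_{t'}-\int_{t'}^t\dot\Gamma_\tau G_\tau(\phi_\tau)\,d\tau.\tag{5.3}$$
We use (5.3) to extend $G_t$ to non-periodic $\phi$. The integral has norm $O(\hbar_n\lambda_{s_n})$. Picard iteration therefore preserves a ball for $k=10$ and contracts for $k=9$. Higher derivatives solve linear Volterra equations, so $G_t$ is a functional.

**(iii) Change of coupling.** For $n\ge2$, put $s=s_{n-1}$ and
$$g_{n-1}=g_n-g_n^3q(G_1),\qquad\varrho=g_n/g_{n-1},$$
$$R_{n-1}(v)=W_1(\varrho\Pi\bar v)+g_n^{-2}V_s(\varrho K_s\bar v)-g_{n-1}^{-2}V_s(K_s\bar v).$$
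On a small constant $c$, the density of $V_s$ is $-c^3/3$. Hence $q(F_{n-1})=0$. When $\theta_s$ is inactive,
$$\mathcal H_{n-1}(u)=g_n^{-2}H_s(g_nu)+W_1(\Pi g_nu).\tag{5.4}$$
For $n=1$, the right-hand side is $\frac12\langle u,Lu\rangle$ plus a constant.

**Lemma 5.1.** *Let $s_0\ge1$, and let $Y_s(v)$ be the flow of $b$ started at time $s_0$ from $K_{s_0+1}\bar v$. There is $\sigma>0$ such that $p(F)=q(F)=0$ implies*
$$\|F\circ Y_s\|_{s_0}\le C\mu_s^{2+\sigma}\|F\|_s\qquad\text{for }k=9,10.$$

*Proof.* Choose $\sigma<1$ with $\sigma\rho\le1$ and $(1+2\sigma)\rho\le\ell$. Write $Y_s=Y_{s_0}+\int_{s_0}^s\dot Y_t\,dt$, where the output of $\dot Y_t$ has band $t$.

We use the following consequence of Taylor's formula. Suppose a kernel at scale $s$ has vanishing moments of all orders less than a real number $j\le\ell$. Convolving it with $K_{t+1}$ in each variable, for $s_0\le t\le s$, then gains a factor $C(\Lambda_t/\Lambda_s)^j$ in its weighted mass at scale $s_0$.

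Expand $F$ to second order at $0$. By Lemma 4.3, the remainder contributes $C\mu_s^3\|F\|_s$. The quadratic kernel has total mass zero. With $j=\sigma\rho$, its contribution divided by $\|F\|_s$ is at most
$$C\mu_s^2\Big(\mu_s^\sigma+\int_{s_0}^s\mu_t(\lambda_t/\lambda_s)^\sigma\,dt\Big)\le C\mu_s^{2+\sigma}.$$
This proves the lemma when $DF(0)=0$.

That case applies to $b_t/\lambda_t$, which vanishes on constants. It improves the bound on $\|\dot Y_t\|_{s_0}$ to $C\lambda_{s_0}\mu_t^{1+\sigma}$. With $j=(1+2\sigma)\rho$, the linear term of a general $F$ now contributes at most $C\mu_s^{2+\sigma}\|F\|_s$. ∎

Define $\beta_n=\operatorname{tr}(\mathsf C_{s_{n-1}}^3-\mathsf C_{s_n}^3)$.

**Proposition 5.2.** *Let $T$ be large, $n\ge2$, $\|F_n\|_{s_n}\le B_1$ and $q(F_n)=0$. If $\hbar_n$ is small depending on $T$ and $B_1$, then*
$$x_n-x_{n-1}=8\beta_n+e^{-\delta s_n}e_n,\qquad p_{n-1}=\mathcal M_np_n+\varpi_n+e_n',$$
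$$\|F_{n-1}^\circ\|_{s_{n-1}}\le\tfrac12\|F_n^\circ\|_{s_n}+C_T(1+|p_n|).$$
*Here $\mathcal M_n$ and $\varpi_n$ do not depend on $(g_n,F_n)$, $\|\mathcal M_n^{-1}\|\le\frac12$, $|\varpi_n|\le C_T$, and $C_T$ does not depend on $B_1$.*

*Measure differences with $k=9$. Then $e_n,e_n'$ and their Lipschitz constants in $(\log x_n,F_n)$ are $O(\sqrt{\hbar_n})$. The functional $F_{n-1}^\circ$ has Lipschitz constant at most $\frac12$ in $F_n^\circ$, and $O(1)$ in $(\log x_n,p_n)$.*

*Proof.* By (5.3), $F_{n-1}$ is a sum of three terms.

The first comes from $R_n$. In the sense of Lemma 3.2, with $\eta=O(\sqrt{\hbar_n})$, it is a perturbation of
$$\mathcal S^0F_n=(\Lambda_{s_n}/\Lambda_{s_{n-1}})^{d-\rho}\,DY_{s_n}^\top F_n(Y_{s_n}),$$
where $Y$ is as in Lemma 5.1 with $s_0=s_{n-1}$. The prefactor is at most $\mu_{s_n}^{-2}$. By Lemmas 3.2 and 5.1, the image of $F_n^\circ$ has norm at most $(Ce^{-\sigma T}+O(\sqrt{\hbar_n}))\|F_n^\circ\|_{s_n}$.

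The flow of $b$ is tangent to the identity at $0$ and fixes constants. Its transposed Jacobian fixes $1$, because $\chi_s1=0$. Thus $\mathcal S^0$ changes $p$ and $q$ only by a change of units. A moment of order $j$ is multiplied by $(\Lambda_{s_n}/\Lambda_{s_{n-1}})^{d-2\rho-j}$, and $F(0)$ by $(\Lambda_{s_n}/\Lambda_{s_{n-1}})^{d-\rho}$. These factors define $\mathcal M_n$, and they exceed $2$ for $T$ large.

The second term comes from the determinant. It has norm at most $C_T$, and lies within $O(\sqrt{\hbar_n})$ of a functional independent of $(g_n,F_n)$. At a small constant $c$, equation (4.3) gives
$$Db_s(c)=\frac{2cK_s\chi_s^2}{L(1-2c\,\mathsf C_s)}=\tfrac12\partial_s\log(1-2c\,\mathsf C_s).$$
So the coefficient of $c^3$ in $-\log\det D\Phi_{s_{n-1}}$ is $-\frac43\beta_n$ per unit volume. Therefore
$$q(G_1)=-4\beta_n+O(\sqrt{\hbar_n}\,e^{-\delta s_n}),$$
which gives the recursion for $x_n$.

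The third term is the difference of the two potentials $V_s$. Since $(\varrho-1)/g_n^2=q(G_1)(1+O(\hbar_n))$, it also has norm at most $C_T$ and lies within $O(\sqrt{\hbar_n})$ of a fixed functional. This proves the first set of claims.

For differences, note that changing $F_n$ changes the drift in (5.3), and $\varrho$, by a relative amount $O(\hbar_n)$ times the change in $F_n$. Changing $\log x_n$ also changes $Z$, at rate $O(\sqrt{\hbar_n})$. These changes of argument cost one derivative, which is available because $F_n$ is bounded for $k=10$. The remaining term is linear in the change of $F_n$, and is estimated as above with $k=9$. ∎

### 5.2 The trajectory

Let $I(s)=\omega_d\rho_c^{-1}\int_0^se^{-\delta t}dt$, so that $I(N)=\mathcal I(\varepsilon,\rho)$. Comparing sums with integrals gives
$$\sum_{j>n}\beta_j=\operatorname{tr}\mathsf C_{s_n}^3=I(N)-I(s_n)+O(e^{-\delta s_n}).\tag{5.5}$$
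Set $\eta_n=(g^{-2}+n)^{-1/2}$.

**Proposition 5.3.** *For $g$ small, there is a trajectory with $g_1=g$, $p_1=0$, $F_{\bar n}^\circ=0$ and $\|F_n\|_{s_n}\le C_T$. It satisfies*
$$x_n\ge\tfrac12g^{-2}+4I(s_n+6),\qquad\hbar_n\le C_T\eta_n^2,\qquad g_m\le2g_n\quad(m\ge n).\tag{5.6}$$
*As $(N,\rho)\to(\infty,\rho_c)$, one has $x_{\bar n}\sim8I(N)$, and $(g_n,F_n)$ converges for each fixed $n$, with $k=9$.*

*Proof.* Consider the compact convex set of sequences $(x_n,p_n)_{n\le\bar n}$ with $x_1=g^{-2}$, $p_1=0$,
$$|x_n-x_{n-1}-8\beta_n|\le\sqrt g\,e^{-\delta s_n},\qquad|p_n|\le C_T+1.$$
By (5.5) and the inequality $I(s)\ge\omega_d\rho_c^{-1}se^{-\delta s}$, every such sequence satisfies (5.6).

Starting from $F_{\bar n}^\circ=0$, define $F_n^\circ$ downwards by the step map. Its norm stays below $2C_T(C_T+2)$, which fixes $B_1$. Now freeze the resulting errors $e_n,e_n'$, and solve the recursions for $x_n$ and $p_n$ upwards from $n=1$. For $g$ small, this is a continuous map of the set into itself. Brouwer's theorem gives the trajectory. Since $e_n=O(\eta_n)$ and $I(N)\to\infty$, we get $x_{\bar n}\sim8I(N)$.

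For convergence, take two pairs $(N,\rho)$ tending independently to $(\infty,\rho_c)$. Let $\Delta_n^x,\Delta_n^p,\Delta_n^\circ$ be the upper limits of the differences of $\log x_n,p_n,F_n^\circ$. Their supremum $\Delta$ over $n$ is finite.

At each fixed level, the step maps converge uniformly on the states under consideration. This follows from Lemma 4.2, because all arguments are bounded up to a Gaussian field with finitely many relevant modes. The Lipschitz bounds, together with $x_n\ge c\sum_{j\le n}e^{-\delta s_j}$, give
$$\Delta_n^x\le C_Tg\Delta,\qquad\Delta_n^p\le\tfrac12\Delta_{n-1}^p+C_Tg\Delta,\qquad\Delta_{n-1}^\circ\le\tfrac12\Delta_n^\circ+C_T(\Delta_n^x+\Delta_n^p).$$
Hence $\Delta\le C_Tg\Delta$, so $\Delta=0$. ∎

We set $g_\varepsilon=g_{\bar n}$. This proves Property 2 of Theorem 2.1.

## 6 Transport map

On small fields $\Omega_s$ is linear in $v$. Its divergence $(\operatorname{div}\Omega)_i=\sum_j\partial_j\Omega_{ij}$ is then a constant function $o_s=O(\Lambda_s^d\lambda_s^{-2})$. During step $n$, define
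$$\hat b_s=b_s^\sharp+g_n^2\big(\Omega_s\nabla\tilde R_s-o_s\big).$$
On small fields, $e^{-\mathcal H}(\hat b_s-b_s)=-g_n^2\operatorname{div}(e^{-\mathcal H}\Omega_s)$. This is divergence free by antisymmetry, so (5.2) also holds for $\hat b_s$.

Let $Y_n$ be the flow of $c_t$ from $t=1$ to $t=0$, followed by the flow of $\hat b$ from $s_{n-1}$ to $s_n$. Let $Y_n^0$ be the flow of $b^\sharp$ over the same interval. From now on $\ell=\frac14$. The map $Y_n-\mathrm{id}$ has band $s_n+2$, and
$$\|Y_n-Y_n^0\|_{s_n,10}\le C_T\hbar_n\lambda_{s_n}.\tag{6.1}$$

With $K=K_{s_n+4}$, put $\Theta_n(v)=v+K(\theta_{s_n}(Kv)-Kv)$. If $v$ has band $s_n+3$, then $\Theta_n(v)=K\theta_{s_n}(v)$ is bounded by $C\lambda_{s_n}$, so Lemma 4.3 applies to it.

Let $X$ be the centred Gaussian field on $\mathbb T^d$ with covariance $L^{-1}$. Define
$$u_0=X,\qquad g_nu_n=Y_n\big(\Theta_{n-1}(g_nu_{n-1})\big),\qquad J_n=DY_n\big(\Theta_{n-1}(g_nu_{n-1})\big).$$
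The operators $J_n^{\pm1}$ have norm at most $C_T$ on $L^2(\mathbb T^d)$.

For integers $1\le j\le N+10$, let
$$X_j=(K_j-K_{j-1})X,\qquad\mathsf N_j=e^{\delta j/2}[X_j]'_{2,j},\qquad\mathsf t_j^2=A_1(j+c_1g^{-2}).$$
Let $\mathcal G_i$ be the set where $\mathsf N_j<i\,\mathsf t_j$ for all these $j$.

**Lemma 6.1.** *If $d\ge d_0$, one can choose $A_1$, $c_1$ and $B$ such that, for $g$ small,*
$$\mathbb P(\mathsf N_j\ge\mathsf t_j)\le Ce^{-4j-c/g^2}.\tag{6.2}$$
*Moreover, on $\mathcal G_2$ all cut-offs are inactive along the construction of $u_{\bar n}$, and*
$$Du_{\bar n}=J_{\bar n}\cdots J_1,\qquad\mathcal H_{\bar n}(u_{\bar n})-\log\det Du_{\bar n}=\tfrac12\langle X,LX\rangle+\mathrm{const}.\tag{6.3}$$

*Proof.* Up to a factor $2$, the supremum defining $\mathsf N_j$ can be restricted to $Ce^{3j}$ points. At each point we have a seminorm of $X$ with mean at most $C$. Its Lipschitz constant for the Cameron–Martin norm is always at most $C$. Once $j\ge j_0(d)$, the periodised weight is at most $2$, and the Lipschitz constant is at most
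$$Ae^{\delta j/2}\Lambda_j^{d/2}\lambda_j^{-3/2}=A.$$
Gaussian concentration gives (6.2) with an absolute constant $A_1$.

On $\mathcal G_2$, for $j\le s_n+6$, the first bound in (5.6) gives
$$\big(g_n[X_j]'_{2,j}\big)^2\le A_1\rho_c/\omega_d+8A_1c_1.$$
On the other hand, $r^4=a_0^4(27/16)^{d/2}d/\omega_d$. Thus, for $d\ge d_0$ and $c_1$ small,
$$g_n[X_j]'_{2,j}\le r^2.\tag{6.4}$$
This is the only place where $d$ needs to be large.

As long as no cut-off has acted, the field at time $s$ of step $n$ has the form
$$v_s=g_nX+\int_0^s\frac{g_n}{g_{n(t)}}\,b_t^\sharp(v_t)\,dt+e,\qquad\|e\|_\infty\le C_Tg^2\lambda_s,$$
where $n(t)$ is the step containing $t$. Apply Lemma 4.1 to each $X_j$ and each $b_t^\sharp$ at its own scale. Then (4.2), (4.4) and (6.4) give
$$\mathcal N_s'(v_s)\le ASr^2+C_Tg^2\le r/4.$$

By Bernstein's inequality, the same representation bounds the arguments of $\theta_{s_n}$ in $R_n$ and in $\Theta_n$ by $(C+C_Tg^2)\lambda_{s_n}$. Here $C$ depends neither on $B$ nor on $T$, so we may fix $B=C+1$. Continuity in $s$ and induction on $n$ show that no cut-off ever acts.

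Integrating Liouville's equation along the two flows of each step, and using (5.4), gives (6.3). ∎

The quadratic part of $b_s^\sharp$ is
$$Q_s(v)=\chi_s^2L^{-1}(K_sv)^2+\tfrac12\chi_sL^{-2}(\chi_sv\cdot K_sLv)-\tfrac12K_s(\chi_sv\cdot\chi_sL^{-1}v).\tag{6.5}$$

**Lemma 6.2.** *Let $\rho=\rho_c$. Pointwise in space and in every $L^p(\mathbb P)$,*
$$u_n=X+g_n\int_0^{s_n}Q_s(X)\,ds+\mathsf c_n+O(g_n^2\lambda_{s_n}),$$
*where $\mathsf c_n=O(g_n\lambda_{s_n})$ is a deterministic constant.*

*Proof.* Let $y_n$ be the $L^p$ norm of $\lambda_{s_n}^{-1}g_nK_{s_n+3}u_n(0)$. Split
$$u_{n-1}=K_{s_{n-1}+3}u_{n-1}+(1-K_{s_{n-1}+3})X.$$
Lemma 4.3 and (6.1) give $y_n\le Ce^{-T}y_{n-1}+C_{T,p}\,g_n$, with $C$ independent of $p$. Hence $y_n=O(g_n)$ for $T$ large.

Taylor's formula now gives $u_n-u_{n-1}=O(g_n\lambda_{s_n})$, and so $u_n-X=O(g_n\lambda_{s_n})$. Expanding one order further,
$$u_n-u_{n-1}=g_n\int_{s_{n-1}}^{s_n}Q_s(X)\,ds+g_n^{-1}Y_n(0)+O(g_n^2\lambda_{s_n}).$$
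Sum over the levels, using $g_j-g_{j-1}=O(g_j^3)$ and the geometric growth of $\lambda_{s_j}$. ∎

## 7 Renormalised mobility

Let $\bar K_n=K_{s_n+3}$, and let $\bar Z_n$ be an independent Gaussian field with covariance $(1-\bar K_n^2)L^{-1}$. Define the Mehler operator
$$P_nF(X)=\mathbb E_{\bar Z}\,F(\bar K_nX+\bar Z_n).$$
It is self-adjoint, and $P_nP_m=P_n$ for $m>n$. It commutes with multiplication by functions of the modes in the band $s_n+2$. Since $u_n-X$ has that band, $P_n$ acts on functions of $u_n$ by the substitution $u_n\mapsto\bar K_nu_n+\bar Z_n$.

We need four products of Jacobians. Each is specified by a pair $(\mathsf A_n,\mathsf B_n)$ and carries an exponent $\varsigma$.

| Case | $\mathsf A_n$ | $\mathsf B_n$ | $\varsigma$ |
|---|---|---|---|
| (a) | $J_n^{-1}$ | $J_n^{-\top}$ | $-1$ |
| (b) | $J_n^\top$ | $J_n$ | $1$ |
| (c) | $\mathrm{id}$ | $J_n^{-\top}$ | $-1$ |
| (d) | $\mathrm{id}$ | $J_nD\Theta_{n-1}$ | $0$ |

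For an operator-valued functional $a$, define
$$(\mathcal T_na)(u_{n-1})=\bar K_{n-1}P_{n-1}\big[\mathsf A_n\,a(u_n)\,\mathsf B_n\big]\bar K_{n-1},\qquad\mathcal T_{n,m}=\mathcal T_{n+1}\cdots\mathcal T_m.$$
The properties of $P_n$ imply, for $m>n$,
$$(\mathcal T_{n,m}a)(u_n)=\bar K_nP_n\big[\mathsf A_{n+1}\cdots\mathsf A_m\,a(u_m)\,\mathsf B_m\cdots\mathsf B_{n+1}\big]\bar K_n.\tag{7.1}$$

Let $\|a\|_{(n)}$ be the norm at scale $s_n$, with $k=3$, in the variable $g_nu_n$. Define the number $z(a)$ by $a(0)1=z(a)1$. Set
$$a_n=\mathcal T_{n,\bar n}\bar K_{\bar n}^2,\qquad\alpha_n=(g_n/g_\varepsilon)^{\varsigma/4}.$$

**Proposition 7.1.** *In each of the four cases, for $1\le n\le m\le\bar n$,*
$$\|a_n\|_{(n)}\le C_T\alpha_n,\qquad z(a_n)=\alpha_n(1+O(\eta_n)),\tag{7.2}$$
$$\|\mathcal T_{n,m}a\|_{(n)}\le C_T\frac{\alpha_n}{\alpha_m}\Big(|z(a)|+(\eta_m+2^{n-m})\|a\|_{(m)}\Big).\tag{7.3}$$

*Proof.* **Step 1: contraction.** Let $\mathcal T_n^0$ be the step with $Y_n^0$ in place of $Y_n$ and no noise, written in the variable $v$. It preserves $z$.

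Suppose $z(a)=0$. By Lemma 4.3, the contribution of $a(\cdot)-a(0)$ to $\mathcal T_n^0a$ has norm at most $Ce^{-T}\|a\|_{(n)}$. By the variational equations, $\mathsf B_n\bar K_{n-1}$ is a term of band $s_{n-1}+4$ plus an integral of terms with output in the band $s$ and norm at most $C\mu_s$. On such a term, $a(0)$ gains the factor $(\Lambda_s/\Lambda_{s_n})^{1/4}$. Since $\rho>\frac14$,
$$\|\mathcal T_n^0a\|_{(n-1)}\le Ce^{-cT}\|a\|_{(n)}.$$
The same estimate holds for the seminorm $|a|$ that involves only derivatives of order at most $2$ at $v=0$. By Lemma 3.2, $\mathcal T_n$ also has norm as small as we wish on $\{z=0\}$, for $T$ large and $g$ small.

For general $a$, Taylor's formula, (6.1) and the fact that the noise is centred give
$$z(\mathcal T_na)-z(a)=O\big(\hbar_n|a|+\hbar_n^{3/2}\|a\|_{(n)}\big).\tag{7.4}$$
Let $\mathsf e_n=a_n/z(a_n)$. Applying the contraction to $\mathsf e_n-\bar K_n^2$ shows that $\|\mathsf e_n\|_{(n)}\le C_T$.

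Let $\mathsf e_n^0$ be the corresponding solution of the recursion $\mathcal T^0$. Lemma 3.2 gives
$$|\mathsf e_{n-1}-\mathsf e_{n-1}^0|\le\tfrac12|\mathsf e_n-\mathsf e_n^0|+C_T\eta_n,$$
so $|\mathsf e_n-\mathsf e_n^0|=O(\eta_n)$.

**Step 2: reduction to one loop.** For $n\ge2$, the map $Y_n$ acts on small constants by a translation, and $Y_n^0$ fixes them. Thus, at small constants, all Jacobian factors and $\mathsf e_n^0$ fix the function $1$. Without the noise, $z(\mathcal T_n\mathsf e_n^0)$ would therefore be exactly $1$. Expanding in the noise and using (6.1) and (7.4), we get
$$z(a_{n-1})/z(a_n)=1+g_n^2\gamma_n+O(\eta_n^3).\tag{7.5}$$
The coefficient $\gamma_n$ is computed from $Y_n^0$ and $\mathsf e_n^0$, and does not depend on the couplings.

We only need the partial sums of the $\gamma_j$. Run the recursion from $\bar n$ to $n$ with the maps $Y^0$, with the noise, and with a single coupling $g'\to0$. By the same expansion, $\sum_{j>n}\gamma_j$ is the coefficient of $g'^2$ in the resulting value of $z$.

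By (7.1), this value is a single Gaussian average. It involves the Jacobian
$$\mathrm{id}+g'\mathsf J_1+g'^2\mathsf J_2+\cdots$$
of the flow of $b^\sharp$ from $s_n$ to $N$, evaluated at $g'\bar Z_n$. Put $\mathsf x=\mathsf J_11$, $\mathsf y=\mathsf J_1^\top1$ and $\mathsf j=\mathbb E\,\mathsf J_21$, all evaluated at one point. In the four cases, $\sum_{j>n}\gamma_j$ equals, respectively,
$$\mathbb E(\mathsf y^2+2\mathsf x\mathsf y)-2\mathsf j,\qquad\mathbb E\,\mathsf x^2+2\mathsf j,\qquad\mathbb E\,\mathsf x\mathsf y-\mathsf j,\qquad\mathsf j.$$

**Step 3: the one-loop computation.** From (6.5) and $K_{s_n}\bar Z_n=0$,
$$\mathsf x=\big(K_N^2L^{-1}+\tfrac12K_NL^{-2}\big)\bar Z_n,\qquad\mathsf y=-K_NL^{-1}\bar Z_n.$$
The operator $\Omega$ was chosen to make these two fields opposite at leading order. The quantities $\mathbb E\,\mathsf x^2$, $\mathbb E\,\mathsf y^2$ and $-\mathbb E\,\mathsf x\mathsf y$ all equal $I(N)-I(s_n)+O(e^{-\delta s_n})$.

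To compute $\mathsf j$, start the flow at $c+g'\bar Z_n$. To first order in each of $c$ and $g'$,
$$v_s=c+g'\big(1+cK_s^2L^{-1}+\tfrac c2K_sL^{-2}\big)\bar Z_n,\qquad\chi_s\nabla H_s(v_s)=\chi_s(L-2cK_s^2)v_s.$$
Moreover, $\int b_s^\sharp=-\frac12\langle\chi_sv_s,\chi_sL^{-2}\nabla H_s\rangle$. In the coefficient of $cg'^2$, the terms containing $K_s^2$ cancel. What remains is
$$\mathsf j=-\tfrac12\int_{s_n}^N\operatorname{tr}\big(\chi_s^2K_s(1-\bar K_n^2)L^{-4}\big)\,ds=O(e^{-\delta s_n}).$$

By (5.5), we have in all cases $\sum_{j>n}(\gamma_j-\varsigma\beta_j)=O(e^{-\delta s_n})$. Summation by parts and Proposition 5.2 now give
$$\sum_{j>n}g_j^2\gamma_j=\varsigma\sum_{j>n}g_j^2\beta_j+O(\eta_n)=\frac\varsigma8\log\frac{x_{\bar n}}{x_n}+O(\eta_n).$$
Together with (7.5), this proves (7.2).

**Step 4: general data.** Write $\mathcal T_{j,m}a=z_j\mathsf e_j+\mathsf r_j$ with $z(\mathsf r_j)=0$. By Step 1, $\|\mathsf r_j\|_{(j)}\le C_T4^{j-m}\|a\|_{(m)}$, and
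$$\frac{z_{j-1}}{z(a_{j-1})}=\frac{z_j}{z(a_j)}+O\big(\hbar_j\alpha_j^{-1}\|\mathsf r_j\|_{(j)}\big).$$
Consecutive values of $\alpha_j$ and of $\eta_j$ have ratios close to $1$. Summing over $j$ gives (7.3). ∎

## 8 Asymptotics

From now on $T$ is fixed, and constants may depend on it. We identify the Gaussian spaces for different $\rho$ through the white noise $L^{1/2}X$, and $\|\cdot\|_p$ denotes the $L^p$ norm on this space. A *cylinder function* is a smooth function of finitely many white noise coordinates, bounded together with its derivatives. Limits are taken as $(\varepsilon,\rho)\to(0,\rho_c)$.

### 8.1 The process and its lifetime

Define
$$\nabla^nF=J_n^{-\top}\cdots J_1^{-\top}\nabla F,\qquad\mathcal E^n(F)=g_n^{-1/4}\,\mathbb E\|\nabla^nF\|_{L^2(\mathbb T^d)}^2,\qquad\mathcal E=\mathcal E^{\bar n}.$$
Let $\mathcal L^n$ and $\mathcal L$ be the associated generators. Let $X_t$ be the stationary diffusion with generator $\mathcal L$ and martingale part $\sqrt2g_\varepsilon^{-1/8}(J_{\bar n}\cdots J_1)^{-1}dW$, where $\dot W=\xi$. It consists of a finite-dimensional elliptic diffusion, with smooth coefficients of at most linear growth, and of independent Ornstein–Uhlenbeck modes. Set
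$$u_\varepsilon(t)=u_{\bar n}(X_t)-\mathbb Eu_{\bar n}.$$
Let $\tau_\varepsilon=0$ if $X_0\notin\mathcal G_1$. Otherwise, let $\tau_\varepsilon$ be the exit time from $\mathcal G_2$.

By (6.3) and Itô's formula, up to time $\tau_\varepsilon$ the process $u_{\bar n}(X_t)$ solves
$$du=-g_\varepsilon^{-1/4}\nabla\mathcal H_{\bar n}(u)\,dt+\sqrt2g_\varepsilon^{-1/8}dW.$$
Since $R_{\bar n}$ has the form (5.1), this is an equation of the form (2.1). Subtracting the constant $\mathbb Eu_{\bar n}$ only changes $C_0$ and $C_1$.

**Lemma 8.1.** *If $G$ depends only on the band $s_n+2$, and $F$ has finite energy, then*
$$\mathcal E(G)\le C\mathcal E^n(G),\qquad\mathcal E^n(P_nF)\le C\mathcal E(F),\tag{8.1}$$
$$\|F-P_nF\|_2^2\le C\lambda_{s_n}^{-1}\mathcal E(F),\qquad\operatorname{Var}F\le C\mathcal E(F).\tag{8.2}$$
*Moreover, for $n\le m\le\bar n$,*
$$|\mathcal E(F,G)-\mathcal E^m(F,G)|^2\le C(\eta_m+2^{n-m})\,\mathcal E(F)\,\mathcal E^n(G).\tag{8.3}$$

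*Proof.* Write $\mathsf K_n=J_{\bar n}\cdots J_{n+1}$. The first bound in (8.1) is case (a) of (7.2). For the second, note that
$$\nabla^nP_nF=\bar K_nP_n[\mathsf K_n^\top\nabla^{\bar n}F].$$
By Cauchy–Schwarz, its squared norm is at most $\|a_n^{(b)}\|_{L^2\to L^2}\,P_n\|\nabla^{\bar n}F\|^2$. Now use case (b).

Let $\nabla^\perp$ be the part of the gradient outside the band $s_n+2$. Rotate each mode of $X$ into an independent copy by the angle $\arccos\bar K_n$. Pisier's argument [Pis86] then gives
$$\|F-P_nF\|_p\le C_p\lambda_{s_n}^{-1/2}\big\|\,\|\nabla^\perp F\|_{L^2}\big\|_p.\tag{8.4}$$
On these modes $\nabla=\nabla^n$. Apply (8.4) to each term of $F-P_nF=\sum_{m\ge n}(1-P_m)P_{m+1}F$, where $P_{\bar n+1}=1$. Since $\mathcal E^m$ and $\mathcal E^{m+1}$ are comparable, (8.1) yields the first bound in (8.2). The second follows from the Gaussian Poincaré inequality for $P_1F$.

For (8.3), let $h=\nabla^mG$. Then
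$$\mathcal E(F,G)-\mathcal E^m(F,G)=\mathbb E\big\langle\nabla^{\bar n}F,\ g_\varepsilon^{-1/4}\mathsf K_m^{-\top}h-g_m^{-1/4}\mathsf K_mh\big\rangle.$$
Its square is at most $\mathcal E(F)\,\mathbb E\langle h,ah\rangle$, where
$$a=g_\varepsilon^{-1/4}a_m^{(a)}-2g_m^{-1/4}\bar K_m^2+g_\varepsilon^{1/4}g_m^{-1/2}a_m^{(b)}.$$
By (7.2), $\|a\|_{(m)}\le Cg_m^{-1/4}$. The leading terms of $z(a)$ cancel, so $|z(a)|\le C\eta_mg_m^{-1/4}$. Finally,
$$\mathbb E\langle h,ah\rangle=\mathbb E\big\langle\nabla^nG,(\mathcal T_{n,m}^{(a)}a)\nabla^nG\big\rangle,$$
and (7.3) concludes the proof. ∎

For a stationary reversible diffusion, the forward-backward martingale decomposition [LZ88] and Doob's inequality give
$$\mathbb E\sup_{t'\le t}|F(X_{t'})-F(X_0)|^2\le At\,\mathcal E(F).\tag{8.5}$$
Apply this to $\Psi_j=\min\{1,(\mathsf N_j/\mathsf t_j-1)_+\}$. Let $n$ be the first level with $s_n+2\ge j$, or $n=\bar n$ if there is none. The factors $J_m^{-\top}$ with $m\le n-2$ act trivially on $\nabla\Psi_j$. By (8.1) and (6.2),
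$$\mathcal E(\Psi_j)\le Cg_n^{-1/4}\lambda_j\,\mathbb P(\mathsf N_j\ge\mathsf t_j)\le Ce^{-j-c/g^2}.$$
Summing (6.2) and (8.5) over $j$ proves Property 1.

### 8.2 Convergence of the semigroups

For fixed $m$, the coefficients of $\mathcal E^m$ and their first derivatives are bounded and converge pointwise, by Proposition 5.3. Hence $\mathcal L^mG$ converges in $L^2$ for every cylinder function $G$. Call the limit $\mathcal L_*^mG$.

By (8.3), $\mathcal E$ converges on cylinder functions to a form $\mathcal E_*$ satisfying
$$|\mathcal E_*(F,G)+\mathbb E[F\,\mathcal L_*^mG]|\le o_m(1)\,\mathcal E_*(F)^{1/2},\tag{8.6}$$
where $o_m(1)$ depends only on $G$. If $F_i\to0$ in $L^2$ with bounded energy, (8.6) gives $\mathcal E_*(F_i,G)\to0$. So $\mathcal E_*$ is closable. We keep the same notation for its closure, to which (8.6) extends, and we let $\mathsf S_t^*$ be its semigroup.

To control the dependence on the noise, fix a trigonometric polynomial $h$ and set
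$$\mathcal BF=\sqrt2g_\varepsilon^{-1/8}\langle h,\nabla^{\bar n}F\rangle.$$

**Proposition 8.2.** *For every $h$, the semigroup generated by $\mathcal L+\mathcal B$ converges strongly in $L^2$ to $\mathsf S_t^*$.*

*Proof.* We have $\|\mathcal BF\|_2^2\le2\|h\|^2\mathcal E(F)$. For a cylinder function $G$ and large fixed $n$, case (c) of (7.2) gives $P_n\mathcal BG=O(g_\varepsilon^{1/8})$. Hence $\mathcal BG\to0$ weakly.

Let $F_\varepsilon=(\zeta-\mathcal L-\mathcal B)^{-1}f$, with $\zeta$ large. Then $F_\varepsilon$ and $\mathcal LF_\varepsilon$ are bounded in $L^2$, and $\mathcal E(F_\varepsilon)$ is bounded. In finite dimension, Gaussian $H^1$ embeds compactly in $L^2$. By (8.1) and (8.2), we may therefore assume, along a subsequence, that $F_\varepsilon\to F$ strongly and $\mathcal LF_\varepsilon\to\varphi$ weakly.

The function $P_mF$ depends only on the band $s_{m+1}$. By both parts of (8.1) and lower semicontinuity, it belongs to the domain of $\mathcal E_*$, with energy bounded uniformly in $m$. Hence $F$ also belongs to that domain. By (8.3) and (8.6),
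$$\mathcal E_*(F,G)=\lim\mathcal E(F_\varepsilon,G)=-\mathbb E[\varphi G].$$

It follows that $\mathcal E(F_\varepsilon)=-\mathbb E[F_\varepsilon\mathcal LF_\varepsilon]\to\mathcal E_*(F)$, and so $\mathcal E(F_\varepsilon-G)\to\mathcal E_*(F-G)$. The last quantity can be made arbitrarily small. Therefore $\mathcal BF_\varepsilon\to0$ weakly, and $\varphi=\zeta F-f$.

This identifies $F$ as the resolvent of $\mathcal E_*$ applied to $f$. The Trotter–Kato theorem concludes the proof. ∎

By Girsanov's theorem, $\mathcal L+\mathcal B$ is the generator of $X_t$ after weighting by the stochastic exponential of $\langle W,h\rangle$. Apply the proposition on successive time intervals, with different $h$. The limits of the expectations of products $\prod_if_i(X_{t_i})$, with $f_i$ bounded, are then unchanged by such weights. These weights span a dense subspace of $L^2(\sigma(\xi))$. So the finite-dimensional distributions converge jointly with $\xi$, to a limit independent of $\xi$.

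We also need tightness of $G(X_t)$ for cylinder functions $G$. Write $\mathsf S_t=e^{t\mathcal L}$. The spectral measures of $G$ converge weakly, and so do their first moments $\mathcal E(G)$. Thus $\mathsf S_{t_\varepsilon}G-G\to0$ in $L^2$ and in energy whenever $t_\varepsilon\to0$. The same holds for $G^2$. For bounded stopping times $\sigma$,
$$\mathbb E\big[(G(X_{\sigma+t_\varepsilon})-G(X_\sigma))^2\,\big|\,\mathcal F_\sigma\big]=\big[(\mathsf S_{t_\varepsilon}-1)G^2-2G(\mathsf S_{t_\varepsilon}-1)G\big](X_\sigma).$$
This tends to zero by (8.5). Aldous's criterion [Ald78] gives tightness, and the limits are continuous because the paths are. By (8.5) again, each coordinate of $X_t$ is tight in $C(\mathbb R_+)$.

### 8.3 Convergence of the field

Let $h$ be a real Fourier mode in the band $s_n$, and put $u^h=\langle u_{\bar n}-\mathbb Eu_{\bar n},h\rangle$. For $m\ge n$, $P_mu^h$ is a function of $u_m$ with gradient $(a_m^{(d)})^\top h$. By (7.2) and (8.4), the increments $\mathsf F_m=(P_{m+1}-P_m)u^h$ satisfy
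$$\|\mathsf F_m\|_p\le C_p\lambda_{s_m}^{-1/2}\|h\|_{L^2}.\tag{8.7}$$

By (7.2) and (7.3), $a_m^{(d)}$ is within $C(\eta_{m'}+2^{m-m'})$ of $\mathcal T_{m,m'}\bar K_{m'}^2$. The latter converges pointwise for fixed $m'$. So the gradient of the centred function $P_mu^h$ converges boundedly, and $P_mu^h$ converges in every $L^p$. By (8.7), so does $u^h$.

The gradient of $\mathsf F_m$ in $X$ is at most $C^m\|h\|_{L^2}$, with $C$ independent of $p$. Apply (8.1) and (8.5) to $|\mathsf F_m|^{p/2}$, with $\|h\|_{L^2}=1$. This gives
$$\mathbb E\sup_{t'\le t}|\mathsf F_m(X_{t'})|^p\le C_{p,t,g}\,C^m\lambda_{s_m}^{-(p-2)/2},$$
which decays geometrically for $p$ large. Thus $u^h(X_t)$ is approximated uniformly in time by Lipschitz functions of finitely many coordinates, and it is tight.

The same estimates bound $\mathbb E\sup_{t'\le t}|u^h(X_{t'})|$ by $C_{t,g}C^n$, which is polynomial in the frequency of $h$. For modes outside the band $N$, such a bound follows directly from (8.5). This gives tightness in $C(\mathbb R_+,H^{-a})$ for $a$ large, and proves Property 3.

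The semigroup $\mathsf S_t^*$ is symmetric, and by (8.2) it has a spectral gap. This proves Property 4.

### 8.4 The third moment

The limit does not depend on the path, so we take $\rho=\rho_c$. The estimates below are uniform in $N$. Let $s\in[s_{n-1},s_n]$ and $\lambda=\lambda_s$, and put $m=n+i$ with $i$ fixed.

We first improve (8.7). The gradient of $P_{j+1}u^h$ in $u_j$ is $\mathsf D(u_j)^\top h$, where $\mathsf D=a_{j+1}^{(d)}\mathsf B_{j+1}$. The operator $\mathsf D(0)$ is a multiplier, so it does not contribute to $\nabla^\perp$. By Lemma 6.2, $\mathsf D(u_j)-\mathsf D(0)$ is $O(g_j)$ in every $L^p$. Hence (8.7) gains a factor $g_j$. Taking $h=K_s\delta_0$, whose $L^2$ norm is $O(\lambda^{3/2})$, we obtain
$$\|(1-P_m)K_su_{\bar n}(0)\|_p\le C_p\,g_n\lambda e^{-iT/2}.$$

Next, expand $P_mK_su_{\bar n}$ to second order in $u_m$ and insert Lemma 6.2. With $a=a_m^{(d)}$ and $Q=\int_0^{s_m}Q_t\,dt$, this gives
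$$K_s(u_{\bar n}-\mathbb Eu_{\bar n})=\mathsf G+\mathsf Q+O(g_n\lambda e^{-iT/2})+O_i(g_n^2\lambda)$$
in every $L^p$. Here $\mathsf G=K_sa(0)X$, and $\mathsf Q$ is the centred version of
$$g_nK_sa(0)Q(X)+\tfrac12K_sDa(0)[X]X.$$

Let $\varphi=L^{-1}K_sa(0)\delta_0$, so that $|\varphi|\le C\lambda^2$. By (6.5), $\langle Lv,Q(v)\rangle=\frac13\int(K_{s_m}v)^3$. Wick's formula therefore gives
$$3\,\mathbb E\,\mathsf G^2\mathsf Q=2g_n\int\varphi^3+O(g_n\lambda^3e^{-iT}).$$

On the band $s$, the symbol of $a(0)$ is $1+O(\eta_m+e^{-ci})$. Up to this relative error, $\lambda^{-3}\int\varphi^3$ is a Riemann sum for
$$M=\iint\frac{\kappa(|p|^{\rho_c})\,\kappa(|q|^{\rho_c})\,\kappa(|p+q|^{\rho_c})}{|p|^{\rho_c}|q|^{\rho_c}|p+q|^{\rho_c}}\,\frac{dp\,dq}{(2\pi)^{2d}}\in(0,\infty).$$

The covariance of $\lambda^{-1}K_{s_m+4}X$ has $L^2(\mathbb T^d)$ norm $O_i(\lambda^{-3/2})$. By Wick's formula again, the spatial averages of $\lambda^{-3}\mathsf G^3$ and $\lambda^{-3}\mathsf G^2\mathsf Q$ have variance $O_i(\lambda^{-3/2})$, which is $o(g_n^2)$.

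Let $N\to\infty$, then $s\to\infty$, then $i\to\infty$. The spatial average of $(K_su)^3/(g_n\lambda^3)$ converges to $2M$ in $L^1$. Since $\lambda^3=\Lambda_s^d$ and $g_n^{-2}\sim8\omega_d\log\Lambda_s$, Property 5 holds with
$$c_*=(2\pi)^dM/\sqrt{2\omega_d}.$$
This completes the proof of Theorem 2.1. ∎

### 8.5 Extension to matrix-valued fields

Equip the traceless Hermitian matrices with the Hilbert–Schmidt norm, and let $v\circ v'$ be the traceless part of $\frac12(vv'+v'v)$. Then $|v\circ v'|\le|v||v'|$, and $\langle v\circ v',v''\rangle$ is symmetric in its three arguments. Inequality (4.1) holds with the same constant, because $\|v\|_4^2\le\sum_i\|v_i\|_4^2$. With radial cut-offs, the estimates of Sections 3 and 4 are unchanged. In particular, all constants denoted by $A$ are independent of $\mathsf n$.

All functionals are equivariant under unitary conjugation. There is no invariant vector, and the invariant bilinear and symmetric trilinear forms are unique up to a factor. So $p$, $q$ and $z$ remain scalar quantities, and $C_0=0$.

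On all Hermitian matrices, the map $v\mapsto\frac12(cv+vc)$ has eigenvalues $\frac12(c_i+c_j)$. Removing the direction of the identity gives
$$\operatorname{Tr}(c\circ\cdot)^2=t_2|c|^2,\qquad\operatorname{Tr}(c\circ\cdot)^3=t_3\langle c,c\circ c\rangle.$$
Thus $\beta_n$ is multiplied by $t_3$, and $\gamma_n$ by $t_2$. Proposition 7.1 holds with $\alpha_n=(g_n/g_\varepsilon)^{\varsigma t_2/4t_3}$, and we change the exponent in $\mathcal E^n$ accordingly.

The condition for (6.4) becomes $t_3(27/16)^{d/2}\ge A$. It holds for every $d$ once $\mathsf n\ge\mathsf n_0$. Finally, $c_*$ is multiplied by $t_2(\mathsf n^2-1)>0$. This proves Theorem 2.2. ∎
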